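\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\ta{\tau}
\newcommand\ep{\varepsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\wt{\widetilde}
\newcommand\pl{\mathord{+}}
\newcommand\mi{\mathord{-}}
\newcommand\ho{\mathord{\circ}}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\type}{type}

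\begin{document}

\title[A short proof of the quantum Pieri rules]
{A short proof of the quantum Pieri rules for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35; Secondary 14M15, 14N15}

\begin{abstract}
We give a short proof of the classical and quantum Pieri rules of Buch,
Kresch, and Tamvakis for symplectic and orthogonal Grassmannians. The
powers of $q$ are bounded by a dimension count in which no Schubert
condition appears. The classical rules are proved together in types B, C,
and D, by showing that the Pieri relation is the case of equality in an
elementary inequality for partitions.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a complex vector space with a symplectic or orthogonal form,
and let $X$ be the Grassmannian of isotropic $m$-planes in $V$. The planes
which meet a fixed member of an isotropic flag form a special Schubert
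variety. Buch, Kresch, and Tamvakis \cite{BKT} found the {\em quantum
Pieri rule}, which expands the product of a special Schubert class and any
other Schubert class in the small quantum cohomology ring $\QH^*(X)$. Our
purpose is to give a simpler proof of this rule. We obtain it in its
original form, in all three Lie types, and we prove the classical rule as
well.

The rule extends those of Bertram \cite{Be} in type A and of Kresch and
Tamvakis \cite{KT1,KT2} for maximal isotropic subspaces. Products with the
Chern classes of the dual tautological subbundle were studied by Pragacz
and Ratajski \cite{PR} and, in quantum cohomology, by Leung and Li
\cite{LL}. Ravikumar \cite{R} and Li and Ravikumar \cite{LR} carried the
geometry behind the classical rule to $K$-theory and equivariant
cohomology, taking results of \cite{BKT} as input. Samuel \cite{Sa} has
recently given non-quantum Pieri formulas for isotropic flag varieties in
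terms of chains and subwords. We know of no proof of the quantum rule
other than the original one.

In \cite{BKT} the quantum terms are controlled by theorems which express
all three point Gromov-Witten invariants as integrals over varieties of
kernel--span pairs. These varieties are not homogeneous, and the image of
each Schubert variety in them has to be analyzed. We avoid this theory.
The special Schubert condition on a map $f:\bP^1\to X$ is a condition on a
single vector $x\in f(1)$. Hence maps of degree $d$ contribute only if a
general pair $(f,x)$ is determined, up to finitely many choices, by
$f(0)$, $f(\infty)$, and $x$. Counting parameters gives $d\le1$ in the
symplectic case and $d\le 2$ in the orthogonal case. The remaining lines
and conics are then matched with solutions of classical Pieri problems by
linear algebra.

For the classical rule we keep the method of triple intersections
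\cite{H,So,BKT}: the planes in a Richardson variety sweep out part of a
cone $Z$, cut out by the linear and quadratic equations of
\cite[\S5]{BKT} (compare \cite{R}). The proof in \cite{BKT} compares
dimensions by a series of inductions on index sets, translates the outcome
into partitions, and treats type D largely by analogy. Here the comparison
and the translation are a single step. The bound on $\dim Z$ is a sum of
inequalities indexed by the columns of a Young diagram, and the Pieri
relation says that all of them are equalities. When it holds, we write
down the plane through a general point of $Z$. We need neither the
irreducibility of Richardson varieties nor a description of the Bruhat
order, which is delicate in type D (see \cite{R}).

Some further ingredients are borrowed. The bounds on the kernel and span
of a curve are due to Buch \cite{Bu}, and the idea of computing degree one
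invariants after adding a hyperbolic plane to $V$ comes from
\cite{KT1,BKT}. Fibers of evaluation maps are used in a similar spirit in
\cite{MS,BPX}. The results we quote without proof are general ones: the
Bruhat decomposition, Kleiman's transversality theorem \cite{Kl}, and the
dimension, irreducibility, and enumerative meaning of spaces of rational
curves on flag varieties \cite{FP,Th}. We do not reprove the ring
presentations of \cite{BKT} or its formulas for arbitrary Gromov-Witten
invariants.

Section \ref{secC} treats symplectic Grassmannians and Section
\ref{secBD} orthogonal ones. Each states the classical rule and derives
the quantum rule from it. The classical rules are proved in Section
\ref{secP}, which uses only the definitions of the earlier sections. An
appendix covers $\OG(n,2n+2)$, where there are two quantum parameters.

\section{The Grassmannian $\IG(n-k,2n)$}
\label{secC}

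\subsection{Schubert classes}
\label{schubC}

Let $V$ have a basis $\{e_c\}$ indexed by $n>\dots>1>-1>\dots>-n$, and a
symplectic form with $(e_l,e_{-l})=1$ for $l>0$ and $(e_c,e_{c'})=0$ for
$c'\neq-c$. We write $x_c$ for the coordinates of $x\in V$, and
$V_{\ge c}$, $V_{\le c}$ for the evident coordinate subspaces. Fix
$1\le m\le n$ and put $k=n-m$, $G=\Sp(V)$, and $X=\IG(m,V)$. Let $\cS$ be
the tautological subbundle on $X$.

A {\em word} is a sequence $P=P_1\cdots P_n$ consisting of $m$ {\em signs}
$\pl$ or $\mi$ and $k$ {\em holes} $\ho$. We identify it with the set of
indices $\{l:P_l=\pl\}\cup\{-l:P_l=\mi\}$. It defines a partition, with
one (possibly zero) part for each sign:
\begin{equation}\label{parts}
\begin{aligned}
&\text{a plus in position $l$ gives the part $k+l$;}\\
&\text{a minus gives the number of holes which follow it.}
\end{aligned}
\end{equation}
This is a bijection onto the set $\cP(k,n)$ of partitions with at most $m$
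parts, each at most $n+k$, which are {\em $k$-strict}, meaning that the
parts larger than $k$ are distinct. Throughout, $P$ and $Q$ denote the
words of $\la$ and $\mu$.

For $\Sigma\in X$, let $\min\Sigma$ be the set of indices which occur as
the smallest index in the support of a nonzero vector of $\Sigma$, and
define $\max\Sigma$ likewise. The Schubert cells for two opposite Borel
subgroups are
\[
C_\la=C_P=\{\Sigma:\min\Sigma=P\},\qquad
C^\mu=C^Q=\{\Sigma:\max\Sigma=Q\}.
\]
The first has codimension $|\la|$ and the second has dimension $|\mu|$.
(Indeed, $|\la|$ counts the positive roots which pair positively with
$\sum_l P_l\epsilon_l$, where a hole is read as $0$.) The classes $\s_\la$
and $\s^\mu$ of their closures are dual bases of $\HH^*(X)$. Numbering the
basis vectors $1,\dots,2n$ from the top down turns words into index sets,
and \eqref{parts} into the labeling of \cite[\S4]{BKT}.

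Let $W$ be the variety of isotropic lines, here equal to $\bP(V)$. For
$1\le p\le n+k$ put $L_p=V_{\ge c}$, where $c$ is the largest element of
the word of $(p)$. Then $W_p=W\cap\bP(L_p)$ has codimension $m+p-1$ in
$W$. The special class $\s_p$ is that of the locus $\Sigma\cap L_p\ne0$,
which is the birational image of the preimage of $W_p$ in $\bP(\cS)$.

A general pair of Borel subgroups is conjugate to ours, so Kleiman's
theorem \cite{Kl} takes the following form. Let $M$ be a $G$-variety with
an equivariant map to $X\times X\times W$, and let $L$ be a general
translate of $L_p$. The preimages in $M$ of $C_\la\times C^\mu\times W$
and of $C_\la\times C^\mu\times(W\cap\bP(L))$ are empty or of pure
expected dimension. When the expected dimension of the latter is zero, we
call its points the {\em solutions} in $M$. They are reduced, and they do
not change if we replace the cells by their closures, or $M$ by a dense
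$G$-stable open subset. There are none unless the map is generically
finite. If $M$ is complete, their number is
$\int_M\s_\la\times\s^\mu\times[W_p]$. In particular the coefficient of
$\s_\mu$ in $\s_p\s_\la$ is the number of solutions in $\bP(\cS)$, mapped
diagonally to $X\times X$.

We will also use $V^+=V\oplus\C e\oplus\C e'$, where $e=e_{n+1}$ and
$e'=e_{-n-1}$, and the Grassmannian $X^+$ of isotropic $(m+1)$-planes in
$V^+$. Its cells are indexed by $\cP(k,n+1)$, and the word of $\la$ for
$X^+$ is $P\mi$.

\subsection{Classical Pieri rule}

The {\em level} of the box in row $s$ and column $c$ is $s+|c-k-1|$. Two
boxes are {\em related} if they have the same level. Given $\la$ and
$\mu$, the boxes of $\mu\ssm\la$ are called {\em new}. The lowest box of
an empty column is taken to be in row $0$.

\begin{defn}[\cite{BKT}]\label{arrow}
We write $\la\to\mu$ if no two new boxes share a column, the boxes of
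$\la\ssm\mu$ lie in the first $k$ columns and no two of them share a row,
and each of the first $k$ columns satisfies the following.
\begin{enumerate}
\item If it has the same height in $\la$ and $\mu$, then at most one new
box is related to its lowest box.
\item If it is shorter in $\mu$, then exactly one new box is related to
each of its boxes in $\la\ssm\mu$, and exactly one to its lowest box in
$\mu$. These new boxes lie in a single row.
\end{enumerate}
Let $\A$ consist of the new boxes to the right of column $k$ which do not
arise in (1) or (2). Its components are formed by joining boxes with a
common vertex, and $N(\la,\mu)$ counts the components which avoid column
$k+1$.
\end{defn}

\begin{thm}[Pieri rule for $\IG$]\label{pieriC}
For $\la\in\cP(k,n)$ and $1\le p\le n+k$, we have
$\s_p\cdot\s_\la=\sum 2^{N(\la,\mu)}\s_\mu$ in $\HH^*(X)$, summed over
$\mu\in\cP(k,n)$ with $\la\to\mu$ and $|\mu|=|\la|+p$.
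\end{thm}

The proof is in Section \ref{secP}.

\subsection{Gromov-Witten invariants}
\label{gwC}

Let $\Delta=\deg q=n+k+1$. Let $M_d$ be the space of pairs $(f,[x])$,
where $f:\bP^1\to X$ has degree $d$ and $0\ne x\in f(1)$, and define
\[
\ev:M_d\to X\times X\times W,\qquad \ev(f,[x])=(f(0),f(\infty),[x]).
\]
For any flag variety, the maps from $\bP^1$ of a given class $\beta$ form
an irreducible variety \cite{Th} of dimension
$\dim X+\int_\beta c_1(T_X)$, and the three point invariants count those
maps which send $0,1,\infty$ into three Schubert varieties in general
position \cite{FP}. Thus $M_d$ is irreducible,
\begin{equation}\label{dimM}
\dim M_d=\dim X+(m-1)+d\Delta,
\end{equation}
and for $|\mu|+d\Delta=|\la|+p$ the coefficient of $\s_\mu q^d$ in the
quantum product $\s_p\cdot\s_\la$ is the number of solutions in $M_d$.

Let $\Omega_\ep\subset X\times X$ be the set of pairs with
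$\dim(\Sigma\cap\Sigma')=m-\ep$. When $f^*\cS$ and $f^*(V/\cS)$ are split
into line bundles, each has at most $d$ nontrivial summands. So the spaces
$f(t)$ have an intersection of dimension at least $m-d$ and a span of
dimension at most $m+d$ \cite{Bu}. If $(f(0),f(\infty))\in\Omega_\ep$, it
follows that
\begin{equation}\label{kerspan}
\ep<d,\quad\text{or}\quad \ep=d\ \text{ and }\
f(0)\cap f(\infty)\subset f(t)\subset f(0)+f(\infty)\ \text{ for all }t.
\end{equation}

\begin{prop}\label{vanishC}
If $d\ge2$, then $\ev$ is not generically finite.
\end{prop}
\begin{proof}
Choosing in turn $\Sigma$, the subspace $A=\Sigma\cap\Sigma'$, and
$\Sigma'/A\in\IG(\ep,A^\perp/A)$, we find
\[
\dim\Omega_\ep-\dim X=\ep(m-\ep)+2k\ep+\tbinom{\ep+1}2
=\ep\Delta-\tbinom{\ep+1}2.
\]
Suppose that $\ev$ is generically finite, and let $\ep$ be the value for a
general $f$. If $\ep<d$, then \eqref{dimM} and $\dim W=(m-1)+\Delta-1$
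give $d\Delta\le\ep\Delta+\Delta-1$, which is false. If $\ep=d$, then
$[x]$ lies in a projective space of dimension $(m-1)+d$ by
\eqref{kerspan}. Hence $\binom{d+1}2\le d$, and $d\le1$.
\end{proof}

\begin{prop}\label{lineC}
Let $|\mu|+\Delta=|\la|+p$ and $\nu=(n+k+1,\mu)$. The coefficient of
$\s_\mu q$ in $\s_p\cdot\s_\la\in\QH^*(X)$ is half the coefficient of
$\s_\nu$ in $\s_p\cdot\s_\la\in\HH^*(X^+)$.
\end{prop}
\begin{proof}
Each pair $(\Sigma,\Sigma')\in\Omega_1$ lies on a unique line of $X$, the
pencil between $A=\Sigma\cap\Sigma'$ and $\Sigma+\Sigma'$. So $\ev$
identifies a dense open subset of $M_1$ with the set of triples
$(\Sigma,\Sigma',[x])$ such that
\[
(\Sigma,\Sigma')\in\Omega_1,\qquad
x=u+u'\ \ (u\in\Sigma,\ u'\in\Sigma'),\qquad \omega:=(u,u')\ne0 .
\]
The number $\omega$ does not depend on the decomposition of $x$. Let $E_1$
be the set of such $(\Sigma,\Sigma',x)$ with $\Sigma\in C_\la$ and
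$\Sigma'\in C^\mu$. The word of $\nu$ is $Q\pl$. Put
$Y^+=C_{P\mi}\cap C^{Q\pl}$ and
$E^+=\{(\Sigma^+,x^+):x^+\in\Sigma^+\in Y^+\}$.

The two coefficients are the degrees of the conical cycles swept out by
$E_1$ in $V$ and by $E^+$ in $V^+$, of dimensions $m+p$ and $m+p+1$. Such
a degree is the number of points in a general fiber of any linear
projection to a space of that dimension, provided that the kernel meets
the closed cone only in $0$. For $E_1$ we use a general linear map
$F:V\to\C^{m+p}$, and for $E^+$ we will use
\[
F^+(x+\alpha e+\beta e')=(F(x),\alpha-\beta).
\]

We claim that no $\Sigma^+$ in the closure of $Y^+$ has as its image in
$\C e\oplus\C e'$ a line $\C(\alpha e+\beta e')$ with $\alpha\beta\ne0$.
Otherwise $\Sigma=\Sigma^+\cap V$ lies in $X$, with
$\min\Sigma^+=(\min\Sigma)\mi$ and $\max\Sigma^+=(\max\Sigma)\pl$. Then
$\Sigma\in C_{\la'}\cap C^{\mu'}$ with $|\la'|\ge|\la|>|\mu|\ge|\mu'|$,
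which is impossible.

By the claim, every $\Sigma^+\in Y^+$ projects onto $\C e\oplus\C e'$, so
$\Sigma^+=A\oplus\langle v+e,v'+e'\rangle$ with $A\subset V$ and
$(v,v')=-1$. For an isotropic space of this form, membership in $Y^+$
means that $A+\C v\in C_\la$ and $A+\C v'\in C^\mu$. The formulas
\[
\Sigma^+=A\oplus\langle u+\alpha e,\,u'+\beta e'\rangle,\qquad
x^+=x+\alpha e+\beta e'
\]
therefore identify the dense subset $\alpha\beta\ne0$ of $E^+$ with the
hypersurface $\alpha\beta=-\omega$ in $E_1\times\C^2$. This equation has
two solutions for a general value of $\alpha-\beta$. Hence a general fiber
of $F^+$ on $E^+$ has twice as many points as a general fiber of $F$ on
$E_1$.

Finally, the closed cone of $E^+$ projects into that of $E_1$, so it meets
$\ker F^+$ inside $\C(e+e')$. An isotropic space containing $e+e'$
projects onto the line $\C(e+e')$. By the claim, the intersection is zero.
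\end{proof}

\subsection{Quantum cohomology}

We write $\nu^*=(\nu_2,\nu_3,\dots)$.

\begin{thm}[Quantum Pieri rule for $\IG$]\label{qpieriC}
For $\la\in\cP(k,n)$ and $1\le p\le n+k$, we have in $\QH^*(X)$
\[
\s_p\cdot\s_\la=\sum_{\la\to\mu}2^{N(\la,\mu)}\s_\mu
+\sum_{\la\to\nu}2^{N(\la,\nu)-1}\s_{\nu^*}\,q .
\]
Here $\mu\in\cP(k,n)$ and $\nu\in\cP(k,n+1)$ have weight $|\la|+p$, and
$\nu_1=n+k+1$.
\end{thm}
\begin{proof}
Combine Propositions \ref{vanishC} and \ref{lineC} with Theorem
\ref{pieriC} for $X$ and $X^+$.
\end{proof}

\section{The Grassmannians $\OG(n-k,2n+1)$ and $\OG(n+1-k,2n+2)$}
\label{secBD}

\subsection{Schubert classes}
\label{schubBD}

Now let the form be symmetric, and enlarge the basis between $e_1$ and
$e_{-1}$. In type B we insert a vector $e_0$ with $(e_0,e_0)=1$. In type D
we insert isotropic vectors $e_{+0},e_{-0}$ with $(e_{+0},e_{-0})=1$,
ordered by $+0>-0$. Put $G=\SO(V)$ and $X=\OG(m,V)$, where $m=n-k$ in type
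B and $m=n+1-k$ in type D, with $m,k\ge1$. We set $K=\dim V-2m$, which is
$2k+1$ or $2k$.

Words in type B are as before, and in type D they have one more letter
$P_0$. The recipe \eqref{parts} and the description of the cells are
unchanged; they hold for any number of holes, including none. In type D
the letter $P_0$ is a sign exactly when $\la$ has a part equal to $k$, and
both signs give the same partition. In this case we attach to $\la$ the
{\em type} $1$ or $2$, according as $P$ has an even or odd number of
pluses. In all other cases $\type(\la)=0$. From now on the elements of
$\cP(k,n)$ carry their types, and the dual bases are called $\ta_\la$ and
$\ta^\mu$.

The reflection $\iota$ exchanging $e_{+0}$ and $e_{-0}$ reverses the sign
in position $0$ of both $\min\Sigma$ and $\max\Sigma$, so it exchanges the
types $1$ and $2$. Our labels are those of \cite{BKT} relative to the flag
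$(V_{\ge c})$ when $n$ is odd, and relative to its image under $\iota$
when $n$ is even.

The variety $W$ is a quadric, with hyperplane class $\eta$. We define
$L_p$ and $W_p$ as before, except that in type D there are two special
classes $\ta_k$ and $\ta'_k$, of types $1$ and $2$, defined by
$L_k=V_{\ge1}\oplus\C e_{-0}$ and $L'_k=V_{\ge+0}$. These satisfy
$[W_k]+[W'_k]=\eta^{m+k-1}$. Otherwise $[W_p]$ is $\eta^{m+p-1}$ for
$p\le k$ and $\frac12\eta^{m+p-1}$ for $p>k$. Statements about $\ta_p$ in
Section \ref{gwBD} include $\ta'_k$.

The parity of the dimension in which two maximal isotropic subspaces meet
depends only on their families. This gives the following rule in type D.
\begin{itemize}
\item[(F)] A maximal isotropic coordinate subspace meets a general
translate of $L_k$ in a line if it contains an even number of the vectors
$e_{+0},e_1,\dots,e_n$, and in zero otherwise. For $L'_k$ the parities are
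reversed.
\end{itemize}

\subsection{Classical Pieri rule}

In type B we use Definition \ref{arrow} as it stands. In type D we lower
the levels in the first $k$ columns by one, which gives the $k'$-related
boxes of \cite{BKT}, and $\la\to\mu$ includes the requirement
$\type(\la)+\type(\mu)\ne3$.

Let $\la\to\mu$ and $p=|\mu|-|\la|$. Define $N'(\la,\mu)$ as the number of
components of $\A$, diminished by one if $p>k$. Put $\delta_{\la\mu}=1$,
except when $p=k$ in type D. In that case let $g$ be the number of columns
among the first $k$ which contain no new box, let
$h=g+\max(\type(\la),\type(\mu))$, and put
\[
(\delta_{\la\mu},\delta'_{\la\mu})=
\begin{cases}
(\frac12,\frac12)&\text{if $\A\ne\emptyset$},\\
(1,0)&\text{if $\A=\emptyset$ and $h$ is odd},\\
(0,1)&\text{if $\A=\emptyset$ and $h$ is even}.
\end{cases}
\]

\begin{thm}[Pieri rule for $\OG$]\label{pieriBD}
For $\la\in\cP(k,n)$ and $1\le p\le n+k$, we have
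$\ta_p\cdot\ta_\la=\sum\delta_{\la\mu}2^{N'(\la,\mu)}\ta_\mu$ in
$\HH^*(X)$, summed over $\mu\in\cP(k,n)$ with $\la\to\mu$ and
$|\mu|=|\la|+p$. In type D the same formula with $\delta'$ gives
$\ta'_k\cdot\ta_\la$.
\end{thm}

This too is proved in Section \ref{secP}.

\subsection{Gromov-Witten invariants}
\label{gwBD}

For the rest of Section \ref{secBD} we assume $K\ge3$, leaving $K=2$ to
the appendix. We keep the notation of Section \ref{gwC}, now with
$\Delta=\deg q=n+k=m+K-1$. Both \eqref{dimM} and \eqref{kerspan} remain
valid.

\begin{prop}\label{vanishBD}
If $d\ge3$, then $\ev$ is not generically finite.
\end{prop}
\begin{proof}
This time $\dim W=(m-1)+\Delta$, and $\Omega_\ep$ is irreducible with
\[
\dim\Omega_\ep-\dim X=\ep(m-\ep)+K\ep+\tbinom\ep2=\ep\Delta-\tbinom\ep2 .
\]
Suppose that $\ev$ is generically finite and $d\ge 1$. If $\ep<d$ for a
general $f$, then $d\Delta\le(\ep+1)\Delta-\binom\ep2$, so $d=\ep+1\le2$.
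If $\ep=d$, then the image of $\ev$ lies generically in the bundle over
$\Omega_d$ with fibers $\bP(\Sigma+\Sigma')$. It is not dense there, since
$x$ is isotropic and a general $\Sigma+\Sigma'$ is not. Hence
$\binom d2\le d-1$, and again $d\le2$.
\end{proof}

We use a standard consequence of the Bruhat decomposition. Under a
projection of flag varieties, images and preimages of Schubert varieties
are Schubert varieties, and a Schubert variety which has the same
dimension as its image maps to it birationally.

\begin{prop}\label{lineBD}
Let $|\mu|+\Delta=|\la|+p$. The coefficient of $\ta_\mu q$ in
$\ta_p\cdot\ta_\la$ is zero unless $Q=R\,\ho\,\mi\cdots\mi$ for some
sequence of letters $R$ and some number (possibly zero) of minuses. In
that case it is the coefficient of $\ta_\nu$ in
$\ta_p\cdot\ta_\la\in\HH^*(X^+)$, where $\nu$ has the word
$R\,\pl\,\mi\cdots\mi\,\ho$.
\end{prop}
\begin{proof}
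The span $B$ of a line in $X$ is a union of isotropic spaces, hence is
isotropic. So $M_1$ is birational to the variety of
$(\Sigma,\Sigma',B,[x])$ such that $B\in\OG(m+1,V)$ contains $\Sigma$,
$\Sigma'$, and $x$.

The spaces $B$ containing a given $\Sigma'\in C^Q$ form a quadric of
dimension $K-2$. The word $\max B$ arises by filling a hole of $Q$, and in
general it is the word $Q'$ in which the last hole, in position $s$ say,
has become a plus. This plus gives the part $k-1+s$. The parts given by
the $s+k+1-K$ earlier signs and by the later pluses each drop by one. Thus
\[
\dim C^{Q'}=\dim C^Q+(K-2)-\#\{l>s:Q_l=\pl\}.
\]
Now forget $\Sigma'$ and apply the projection formula. The coefficient
vanishes unless $Q$ has the stated form, and then it counts the triples
\begin{equation}\label{triples}
(\Sigma,B,[x])\quad\text{with}\quad
\Sigma\in C_P,\quad \Sigma\subset B\in C^{Q'},\quad x\in B\cap L .
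\end{equation}
By general position, $x\notin\Sigma$ in each of them.

The points of $C^{Q'\ho}\subset X^+$ are the graphs of the linear maps
$\beta:B\to\C e'$ with $B\in C^{Q'}$. Such a graph lies in $C_{P\mi}$
exactly when $\beta\ne0$ and $\ker\beta\in C_P$. The special class on
$X^+$ is defined by $L_p\oplus\C e$. A general translate of this space is
obtained from a general element of the stabilizer of $\C e'$, as this
group contains the opposite Borel subgroup. It therefore meets
$V\oplus\C e'$ in the graph of a general linear map $\gamma:L\to\C e'$. So
a solution of the classical problem on $X^+$ is a triple \eqref{triples}
together with a map $\beta$ such that $\ker\beta=\Sigma$ and
$\beta(x)=\gamma(x)$. Since $x\notin\Sigma$ and $\gamma(x)\ne0$, each
triple admits exactly one $\beta$.
\end{proof}

Let $\theta$ and $\vartheta$ be the projections from the variety of
isotropic flags $A\subset\Sigma$ of dimensions $m-1$ and $m$ to $X$ and to
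$\OG(m-1,V)$. The operator
$\partial=\theta_*\vartheta^*\vartheta_*\theta^*$ on $\HH^*(X)$ is
self-adjoint and lowers codimension by $(m-1)+K=\Delta$. When $\la_1=n+k$,
we give $\la^*$ the type of $\la$. In type B we read $\iota$ as the
identity.

\begin{prop}\label{conic}
The coefficient of $q^2$ in $\ta_p\cdot\ta_\la$ is
$\partial(\ta_p\cdot\partial\ta_\la)$, computed in $\HH^*(X)$. Moreover
$\partial\ta_\la=\iota\ta_{\la^*}$ if $\la_1=n+k$, and $\partial\ta_\la=0$
otherwise.
\end{prop}
\begin{proof}
Let $T$ be the variety of configurations
\[
\Sigma\supset A\subset\Sigma''\supset A'\subset\Sigma',\qquad
[x]\in\bP(\Sigma''),
\]
with $\Sigma,\Sigma',\Sigma''\in X$ and $\dim A=\dim A'=m-1$. It is
irreducible, $\dim T=\dim M_2$, and the number of solutions in $T$ is
$\int_X\partial\ta_\la\cdot\ta_p\cdot\partial\ta^\mu$. A general point of
$T$ is determined by $(\Sigma,\Sigma',[x])$, because
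$A=\Sigma\cap x^\perp$, $A'=\Sigma'\cap x^\perp$, and $\Sigma''=A+\C x$.
So the first assertion follows if $\ev$ is generically injective on $M_2$
and its image lies in that of $T$.

If $m=1$, then $T=X^3$, and a general conic is the plane section through
three of its points. If $m\ge2$, consider the open set of maps $f$ for
which $U=(f(0)+f(\infty))/(f(0)\cap f(\infty))$ is nondegenerate of
dimension four. By \eqref{kerspan}, these maps are the parametrizations of
a ruling of the quadric surface in such a space $\bP(U)$. The set is
nonempty, hence dense. One line of each ruling passes through the image of
a general $x\in f(1)$. The first of these lines recovers $f(1)$, and hence
$f$. The second meets the lines $f(0)$ and $f(\infty)$, and provides
$\Sigma''$.

To compute $\partial\ta_\la$, take $\Sigma\in C_P$, $A\subset\Sigma$, and
$\Sigma''\supset A$ general. Then $\min A$ is $P$ with its largest element
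removed, leaving a hole in some position $l$. The word $\min\Sigma''$ is
obtained by putting a minus in the last hole of $\min A$, in position
$s\ge l$ say. The removed sign gave a part at most $k+l$, and the new sign
gives the part $0$. The only other change is that each minus between $l$
and $s$ loses one. So the codimension drops by at most
$k+l+\max(s-l-1,0)$. It drops by $\Delta=k+n$ exactly when $l=n$ and
$P_n=\pl$, and then this plus has become a minus.
\end{proof}

\subsection{Quantum cohomology}

For $\nu\in\cP(k,n+1)$ put $r=\nu_1-K+2$. Let $\cP'(k,n+1)$ be the set of
those $\nu$ which have $m+1$ nonzero parts, at most $r$ of them greater
than $1$, and satisfy $K-1\le\nu_1\le n+k$. For such $\nu$ put
$\wt\nu=(\nu_2,\dots,\nu_r)$. In type D, if $\wt\nu$ has a part equal to
$k$, it is given the type $3-\type(\nu)$.\footnote{In type D the arXiv
version of \cite{BKT} prints $r=\nu_1-2k+1$. The proof and the example
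given there use $r=\nu_1-2k+2$, as we do.}

\begin{thm}[Quantum Pieri rule for $\OG$]\label{qpieriBD}
For $\la\in\cP(k,n)$ and $1\le p\le n+k$, we have in $\QH^*(X)$
\[
\ta_p\cdot\ta_\la=
\sum_{\la\to\mu}\delta_{\la\mu}2^{N'(\la,\mu)}\ta_\mu
+\sum_{\la\to\nu}\delta_{\la\nu}2^{N'(\la,\nu)}\ta_{\wt\nu}\,q
+\sum_{\la^*\to\rho}\delta_{\la^*\rho}2^{N'(\la^*,\rho)}\ta_{\rho^*}\,q^2 .
\]
Here $\mu\in\cP(k,n)$ and $\nu\in\cP'(k,n+1)$ have weight $|\la|+p$. The
last sum occurs only if $\la_1=n+k$, and runs over $\rho\in\cP(k,n)$ of
weight $|\la^*|+p$ with $\rho_1=n+k$. In type D the same formula with
$\delta'$ gives $\ta'_k\cdot\ta_\la$.
\end{thm}
\begin{proof}
Theorem \ref{pieriBD} gives the first sum, and Proposition \ref{vanishBD}
excludes $q^d$ for $d\ge3$.

The second sum follows from Proposition \ref{lineBD}, once we show that
the words of $\cP'(k,n+1)$ are those of the form
$R\,\pl\,\mi\cdots\mi\,\ho$, and that $\wt\nu$ then has the word
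$R\,\ho\,\mi\cdots\mi$. A partition $\nu$ has $m+1$ nonzero parts and
$\nu_1\le n+k$ exactly when its word ends in a hole, and
$\nu_1\ge K-1>k$ requires the word to contain a plus. Consider such a
word, and suppose that its last plus is followed by $t+1$ holes. This plus
is in position $\nu_1-k$, so there are $r+t$ signs up to and including it.
If $t>0$, they all give parts greater than $1$, and $\nu\notin\cP'(k,n+1)$.
If $t=0$, then $r\ge1$, these signs give $\nu_1,\dots,\nu_r$, and the
later signs give parts equal to $1$. So $\nu\in\cP'(k,n+1)$. The word
$R\,\ho\,\mi\cdots\mi$ has the nonzero parts $\nu_2,\dots,\nu_r$ and one
plus fewer, as required.

Proposition \ref{conic} gives the third sum, except that the coefficient
of $\ta_{\rho^*}$ is computed with the types $1$ and $2$ exchanged in both
$\la^*$ and $\rho$. This could matter only in type D, with $p=k$ and
$\A=\emptyset$. But the new box in row $1$ and column $n+k$ has level $n$,
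while the levels in the first $k$ columns of $\la^*$ are at most
$(m-1)+(k-1)=n-1$. So this box belongs to $\A$.
\end{proof}

\section{The classical Pieri rules}
\label{secP}

We now treat the three Lie types together. In each of them a word has
$m+k$ letters. Fix $\la,\mu\in\cP(k,n)$ and put $p=|\mu|-|\la|$.

\subsection{An inequality for partitions}

For $1\le l\le n+1$ define
\begin{align*}
a_l&=\#\{i\ge l:Q_i=\pl\}-\#\{i\ge l:P_i=\pl\},\\
b_l&=\#\{i\ge l:P_i=\mi\}-\#\{i\ge l:Q_i=\mi\},
\end{align*}
and let $J=\{l:a_l>0\text{ and }b_l>0\}$. Call a position $l$ {\em idle}
if $P_l=Q_l=\ho$ and $a_{l+1}=b_{l+1}=0$, and let $z$ be the number of
idle positions. Let $i_1<\dots<i_k$ and $j_1<\dots<j_k$ be the positions
of the holes of $P$ and $Q$, and form the integer intervals
$I_r=(j_r,i_r]$ and $I'_r=(i_r,j_r]$. Counting holes gives
\begin{equation}\label{ab}
a_l-b_l=\#\{r:l\in I_r\}-\#\{r:l\in I'_r\},
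\end{equation}
where at most one of the two terms on the right is nonzero.

To pass to diagrams, put $\phi_\la(l)=l+\#\{i\ge l:P_i=\pl\}$ for $l\ge1$,
and $\phi_\la(0)=\phi_\la(1)-1$. This function is weakly increasing, and
$\phi_\la(l+1)=\phi_\la(l)+1$ if $P_l$ is a hole. For $l\ge1$, the first
box below $\la$ in column $k+l$ has level $\phi_\la(l)$, and this column
gains $a_l=\phi_\mu(l)-\phi_\la(l)$ boxes in passing from $\la$ to $\mu$.

Column $k+1-r$ of $\la$ has one box for each sign before position $i_r$
and one for each plus after it. There are $i_r-r$ signs before $i_r$, or
one more in type D. In every type, then, the lowest box of this column has
level $\phi_\la(i_r)$. So the column gains
$\gamma_r=\phi_\mu(j_r)-\phi_\la(i_r)$ boxes, and
\begin{equation}\label{total}
p=\sum_la_l+\sum_r\gamma_r .
\end{equation}
Write $\la\rightsquigarrow\mu$ for the relation $\la\to\mu$ without the
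requirement on types.

\begin{prop}\label{ineq}
{\rm(a)} If all $a_l,b_l\ge0$, then $p\ge k-z+|J|$.

{\rm(b)} We have $\la\rightsquigarrow\mu$ if and only if all $a_l,b_l\ge0$
and $p=k-z+|J|$.

{\rm(c)} Suppose that $\la\rightsquigarrow\mu$. Then $(a_l,b_l)$ is
$(1,0)$ on each $I_r$, is $(0,1)$ on each $I'_r$, and is $(0,0)$ or
$(1,1)$ elsewhere. It is not $(1,0)$ if $P_l=Q_l=\pl$, and not $(0,1)$ if
$P_l=Q_l=\mi$. The set $\A$ occupies the columns $k+l$ with $l\in J$, and
its components correspond to the maximal intervals of $J$.
\end{prop}
\begin{proof}
(a) Fix $r$ and write $i=i_r$ and $j=j_r$. If $j>i$, then
$\phi_\mu(j)\ge\phi_\la(i+1)$, so $\gamma_r\ge1$. If $j=i$, then
$\gamma_r=a_{i+1}=b_{i+1}$, which is positive unless $i$ is idle; by
\eqref{ab}, every idle position arises in this way. If $j<i$, then
$a_l\ge1$ on $I_r$ by \eqref{ab}, and
\[
\gamma_r=(a_{j+1}-1)-\bigl(\phi_\la(i)-\phi_\la(j+1)\bigr)\ge1-|I_r| .
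\]
Equality here means that $a_{j+1}=1$ and that the columns $k+l$ of $\la$
with $l\in I_r$ have equal heights. Equivalently,
\begin{itemize}
\item[(R)] $a_l=1$ for all $l\in I_r$, and the corresponding new boxes lie
in one row.
\end{itemize}
Since $\sum_r|I_r|=\sum_l\max(a_l-b_l,0)$ by \eqref{ab}, we get from
\eqref{total} that
\[
p\ \ge\ k-z+\sum_l\min(a_l,b_l)\ \ge\ k-z+|J| .
\]
Equality holds throughout if and only if (R) holds for all $r$ and
\begin{itemize}
\item[(H)] $a_l\in\{0,1\}$ for all $l$, and $\gamma_r\le1$ for all $r$.
\end{itemize}

(b) Condition (H) says that no two new boxes share a column and that
$\la\ssm\mu$ lies in the first $k$ columns. So we may assume (H), and must
show that the rest of Definition \ref{arrow} is equivalent to (R) for all
$r$ together with $b_l\ge0$ for all $l$.

The boxes of column $k+1-r$ named in (1) or (2) have the levels in
$\Lambda_r=[\phi_\mu(j_r),\phi_\la(i_r)]$. Both endpoints increase
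strictly with $r$. A new box in column $k+1-r'$ has level
$\phi_\mu(j_{r'})=\phi_\la(i_{r'})+1$, which lies in no $\Lambda_r$. A new
box in column $k+l$ has level $\phi_\la(l)=\phi_\mu(l)-1$. As $\phi_\la$
jumps after $i_r$ and $\phi_\mu$ jumps after $j_r$,
\begin{equation}\label{related}
\text{a new box in column $k+l$ has its level in $\Lambda_r$}
\iff l\in I_r .
\end{equation}

We claim that (1) and (2) for column $k+1-r$ are equivalent to (R). If
$I_r$ is empty, then $\gamma_r\ge0$ and all three hold. Otherwise
$\phi_\mu(j)=\phi_\mu(j+1)-1\le\phi_\la(j+1)\le\phi_\la(i)$, so
$\gamma_r\le0$, and $\gamma_r=0$ forces $a_{j+1}=1$. Thus (1) and (2) say
that the new boxes with $l\in I_r$ lie in one row and take each level in
$\Lambda_r$ once. This follows from (R). Conversely, if it holds, these
boxes fill an interval $[u,v]\subset I_r$ with $\phi_\la(u)=\phi_\mu(j)$
and $\phi_\la(v)=\phi_\la(i)$. Then
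\[
\phi_\la(j+1)\le\phi_\la(u)<\phi_\mu(j+1)\quad\text{and}\quad
\phi_\la(i)<\phi_\mu(v)\le\phi_\mu(i).
\]
So $a_{j+1}=a_i=1$ and $[u,v]=I_r$, which proves the claim.

Now assume (R) for all $r$. No two boxes of $\la\ssm\mu$ share a row
exactly when $\phi_\la(i_r)<\phi_\mu(j_{r+1})$ for all $r<k$, that is,
when the $\Lambda_r$ are disjoint. If two of them meet, then both have
more than one element, so a common level is that of a new box. By
\eqref{related}, the $\Lambda_r$ are therefore disjoint if and only if the
$I_r$ are. By \eqref{ab} and (R), this means that all $b_l\ge0$.

(c) For $l\in I'_r$ we have
$\phi_\la(i_r)+1\le\phi_\la(l)\le\phi_\mu(l)\le\phi_\mu(j_r)$, and
$\gamma_r\le1$ forces equalities. So $a_l=0$ on $I'_r$, and $P_l=\pl$ for
$i_r<l<j_r$. In particular the $I'_r$ are disjoint and contain no $l$ with
$P_l=Q_l=\mi$. The $I_r$ are disjoint as well, and by (R) they contain no
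$l$ with $P_l=\pl$. The assertions about $(a_l,b_l)$ now follow from
\eqref{ab}, and the columns of $\A$ are given by \eqref{related}. Adjacent
columns of $\la$ to the right of column $k$ differ in height by at most
one, so new boxes in such columns have a common vertex.
\end{proof}

\subsection{The cone over a Richardson variety}

Put $Y=C_\la\cap C^\mu$ and $E=\{(\Sigma,x):x\in\Sigma\in Y\}$. The set
$E$ is empty or of pure dimension $m+p$, and we study its projection to
$V$. In type D we assume $P_0\ne\mi$, which can be arranged by applying
$\iota$.

A {\em gap} divides the ordered set of indices into an upper and a lower
segment. Its {\em weight} is the number of elements of $Q$ above it minus
the number of elements of $P$ above it. For $l\ge1$, the gap just below
$l$ has weight $a_l$, and the gap just above $-l$ has weight $b_l$. If $x$
is isotropic and $x'$ is the part of $x$ above either of these gaps, then
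\begin{equation}\label{trunc}
(x',x)=\pm f_l(x),\qquad\text{where } f_l(x)=\sum_{i\ge l}x_ix_{-i}.
\end{equation}
The only other gap is the central one in type D. There $(x',x)=0$, and the
weight is
\begin{equation}\label{central}
w=a_1+[Q_0=\pl]-[P_0=\pl]=b_1-[Q_0=\mi],
\end{equation}
where a bracket is $1$ if its content is true and $0$ if not. Observe that
$\type(\la)+\type(\mu)=3$ exactly when $P_0$ and $Q_0$ are signs and $w$
is odd.

If $\Sigma\in Y$, the subspaces of $\Sigma$ supported above and below a
gap have total dimension $m$ minus the weight. Hence all weights are
nonnegative when $Y\ne\emptyset$, and we have two ways to split $\Sigma$.
\begin{itemize}
\item[(S0)] At a gap of weight $0$, the space $\Sigma$ is the direct sum
of its upper and lower subspaces.
\item[(S1)] If $c\in P\cap Q$ lies between gaps of weight $1$, and
$x_{-c}\ne0$ for some $x\in\Sigma$, then
$\Sigma=(\Sigma\cap V_{\ge c})\oplus(\Sigma\cap V_{\le c})$.
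\end{itemize}
In (S1) the dimensions add up to $m$, and the sum is direct because
$(e_c,x)\neq0$ shows that $e_c\notin\Sigma$.

Assume that all weights are nonnegative. Let $Z$ be the closure of the set
of isotropic vectors $x$ such that
\begin{itemize}
\item[(i)] $f_l(x)=0$ for $l\in[1,n]\ssm J$;
\item[(ii)] $x_c=0$ if $c\notin P\cup Q$ lies between gaps of weight $0$;
\item[(iii)] $x_c\ne0$ if $c\in P\cup Q$.
\end{itemize}
By (S0) and \eqref{trunc}, all vectors of a space $\Sigma\in Y$ satisfy
(i) and (ii), and a general one satisfies (iii). So $E$ maps into $Z$.

\begin{lemma}\label{cone}
The cone $Z$ is a product of a linear space and of irreducible quadric
cones, one for each maximal interval of $J$, except that in type C an
interval containing $1$ gives no quadric. We have $\dim Z=m+k-z+|J|$. If
$l\in J$, then neither $f_l$ nor any coordinate $x_{\pm l}$,
$x_{\pm(l-1)}$ vanishes identically on $Z$.
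\end{lemma}
\begin{proof}
Divide $[0,n]$ into blocks by joining $l-1$ to $l$ for each $l\in J$. In
the orthogonal types put $f_0=(x,x)/2$. Isotropy and (i) amount to one
equation $f_u-f_{v+1}=0$ for each block $[u,v]$, omitting the block of $0$
in type C. This equation involves only the coordinates $x_{\pm l}$ with
$l\in[u,v]$, so $Z$ is a product over the blocks.

If $u<v$, then (ii) applies to no coordinate of the block, and the
equation, when present, has rank at least three. The dimension of this
factor is $v-u$ plus the number of letter positions in the block. For
$u<l\le v$ the function $f_l$ restricts to $\sum_{i=l}^vx_ix_{-i}$, which
is not a multiple of the equation.

A block $\{0\}$ in type B or C contributes a point. Any other block
$\{l\}$ has the equation $x_{+l}x_{-l}=0$. The letters $P_l$ and $Q_l$ are
not opposite signs, since that would put $l$ or $l+1$ in $J$ (use
\eqref{central} if $l=0$). If one of them is a sign, then (iii) selects
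one axis. If both are holes, then $a_{l+1}$ or $b_{l+1}$ is zero, and (ii)
leaves one axis, or only the origin if $l$ is idle. Adding up the
dimensions completes the proof.
\end{proof}

\begin{prop}\label{birational}
If $\la\to\mu$, then $\dim Z=m+p$ and a general $x\in Z$ lies in exactly
one $\Sigma\in Y$. Otherwise the image of $E$ in $V$ is empty or has
dimension less than $m+p$.
\end{prop}
\begin{proof}
Suppose that $Y\ne\emptyset$ and $\la\not\to\mu$. By Proposition
\ref{ineq} and Lemma \ref{cone}, we have $\dim Z\le m+p$, with equality
only if $\la\rightsquigarrow\mu$. In that case the types add up to $3$, so
\eqref{central} gives $w=a_1=b_1=1$ and $P_0=Q_0=\pl$. Let $\Sigma\in Y$.
On $\Sigma\cap V_{\le+0}$ we have $x_{+0}x_{-0}=0$ by isotropy, and
$x_{+0}$ is not identically zero. So $x_{-0}$ vanishes there, as it does
on $V_{\ge+0}$. By (S1) it vanishes on all of $\Sigma$. It does not vanish
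on $Z$, since $1\in J$, and so the image of $E$ is not dense in $Z$.

Now let $\la\to\mu$. By Proposition \ref{ineq} and \eqref{central}, all
weights are $0$ or $1$, and so $\dim Z=m+p$. Writing
$P=\{c_1>\dots>c_m\}$ and $Q=\{d_1>\dots>d_m\}$, we thus have
\[
d_1\ge c_1\ge d_2\ge c_2\ge\dots\ge d_m\ge c_m .
\]
Let $x\in Z$ be general. We define vectors $y_1,\dots,y_m$ orthogonal to
$x$. Fix $t$, put $c=c_t$, and let $x_{>c}$ and $x_{\ge c}$ be the
truncations of $x$.

If $t=m$ or $c>d_{t+1}$, then the gap below $c$ has weight $0$, and we put
$y_t=x_{\ge c}$. If $c=d_{t+1}$, then $c$ lies between gaps of weight $1$.
The condition on types excludes $c=\pm0$, so $c=\pm l$ with $l\ge1$, and
Proposition \ref{ineq}(c) gives $l,l+1\in J$. By Lemma \ref{cone} and
\eqref{trunc}, the numbers $x_{-c}$, $(x_{>c},x)$, and $(x_{\ge c},x)$ are
nonzero. So there is a unique vector
\[
y_t=x_{>c}+\xi e_c
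\]
orthogonal to $x$, and $\xi\notin\{0,x_c\}$.

By (S0) and (S1), a space $\Sigma\in Y$ which contains $x$ contains every
$y_t$. The smallest index in the support of $y_t$ is $c_t$, so the only
candidate is $\Sigma=\langle y_1,\dots,y_m\rangle$, and it has
$\min\Sigma=P$. Put $y_0=0$. By (ii), (iii), and $\xi\ne x_c$, we have
$y_m=x$, and the largest index in the support of $x-y_{t-1}$ is $d_t$.
Thus $x\in\Sigma$ and $\max\Sigma=Q$.

It remains to check that $\Sigma$ is isotropic. We have
$y_t\in V_{\ge c_t}$ and $x-y_t\in V_{\le c_t}$, and $c_s\ne-c_t$ for all
$s,t$. If $c_s>-c_t$, then $(y_s,y_t)=0$ because of the supports. If
$c_s<-c_t$, then for the same reason $0=(x-y_s,x-y_t)=(y_s,y_t)$.
\end{proof}

\begin{example}
On $\IG(4,12)$ take $\la=(5,3,2,2)$ and $\mu=(8,4,2,2)$. The words are
$P=\pl\mi\pl\mi\ho\ho$ and $Q=\mi\pl\mi\ho\ho\pl$, so
$(a_1,\dots,a_6)=(0,1,0,1,1,1)$ and $(b_1,\dots,b_6)=(0,1,0,1,0,0)$. Here
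$J=\{2,4\}$ and $z=0$, and $p=4=k+|J|$. The cone $Z$ is defined by
\[
x_1x_{-1}+x_2x_{-2}=x_3x_{-3}+x_4x_{-4}=x_{-5}=x_{-6}=0 .
\]
Its degree $4$ is the coefficient of $\s_\mu$ in $\s_4\cdot\s_\la$.
\end{example}

\subsection{Proofs of Theorems \ref{pieriC} and \ref{pieriBD}}

By Proposition \ref{birational} and the projection formula, the Pieri
coefficient is zero unless $\la\to\mu$, and then it equals
$\int_W[\bP(Z)]\cdot[W_p]$. By Proposition \ref{ineq}(c) and Lemma
\ref{cone}, the degree of $Z$ is $2^{N(\la,\mu)}$ in type C. In types B
and D it is $2$ raised to the number of components of $\A$. The formulas
for $[W_p]$ now prove both theorems, except when $p=k$ in type D.

In that case the coefficients for $\ta_k$ and $\ta'_k$ add up to $\deg Z$.
If $J$ contains some $l$, the reflection exchanging $e_l$ and $e_{-l}$
preserves $Z$ and exchanges $[W_k]$ and $[W'_k]$. So the two coefficients
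are equal, as required.

Finally let $J=\emptyset$. Then $p=k$ gives $z=0$, so $Z$ is a maximal
isotropic coordinate subspace and $i_r\ne j_r$ for all $r$. In particular
$g=\#\{r:j_r<i_r\}$, and one of the words $P$, $Q$ begins with a sign. Fix
such a word. The space $Z$ contains $e_c$ for each of its elements $c$.
Let $l\ge1$ be the position of its $r$th hole, and suppose that $j_r<i_r$.
Then one of the pairs $(a_l,b_l)$, $(a_{l+1},b_{l+1})$ is $(1,0)$. The
other differs from it in at most one entry and is not $(1,1)$. Hence
$b_l=b_{l+1}=0$, so (ii) gives $x_{-l}=0$ on $Z$, and $e_l\in Z$. In the
same way $e_{-l}\in Z$ if $i_r<j_r$.

The number of vectors $e_{+0},e_1,\dots,e_n$ in $Z$ is therefore $g$ plus
the number of pluses in the chosen word, and this is congruent to $h-1$
modulo $2$. By (F), the coefficients are $\delta_{\la\mu}$ and
$\delta'_{\la\mu}$. Applying $\iota$ exchanges $\ta_k$ and $\ta'_k$ and
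changes the parity of $h$, so the assumption $P_0\ne\mi$ was harmless.
\qed

\appendix
\section{Quantum cohomology of $\OG(n,2n+2)$}

Let $K=2$, so that $k=1$ and $m=n$ in type D. Each $\Sigma\in X$ lies in
one maximal isotropic subspace of each family. The classes $\ta_1$ and
$\ta'_1$ are pulled back from ample classes under the two resulting maps,
and their sum is $c_1(\cS^*)$. A curve has degrees $(d_1,d_2)$ with
respect to $\ta_1$ and $\ta'_1$, and the parameters $q_1$ and $q_2$ both
have degree $\Delta=n+1$.

\begin{thm}[Quantum Pieri rule for $\OG(n,2n+2)$]
Theorem \ref{qpieriBD} holds for $X$, with $q$ replaced by
$q_{\type(\nu)}$ in the second sum and $q^2$ replaced by $q_1q_2$ in the
third.
\end{thm}
\begin{proof}
We apply Section \ref{gwBD} to each irreducible variety $M_{d_1,d_2}$,
with $d=d_1+d_2$. The proof of Proposition \ref{vanishBD} is unchanged.

The span of a curve is isotropic if and only if $d_1d_2=0$. So in degrees
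$(2,0)$ and $(0,2)$ the image of $\ev$ consists of triples contained in a
common $B\in\OG(n+1,V)$. These form a set of dimension $\dim M_{1,0}$, and
there are no solutions. The conics in the proof of Proposition \ref{conic}
have degree $(1,1)$, and that proof gives the coefficient of $q_1q_2$.

In the proof of Proposition \ref{lineBD}, the quadric of spaces
$B\supset\Sigma'$ now consists of two points, one in each family. They
correspond to filling the only hole of $Q$, in position $s$, with a plus
or with a minus. The plus is treated as before. For the minus we have
$\dim C^{Q'}=\dim C^Q-s-\#\{l>s:Q_l=\pl\}$. So it contributes only when
$\mu$ is empty, and the same argument then leads to the word
$Q'\ho=\mi\cdots\mi\,\ho$. This is the word of $\nu=(1^{n+1})$ of type
$1$. It is also the one element of $\cP'(1,n+1)$ without a plus, a
possibility which $K-1>k$ excluded in the proof of Theorem \ref{qpieriBD}.

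Finally, a line with span $B$ has degree $(1,0)$ exactly when $B$ meets a
general translate of $L_1$. For $B\in C^{Q'}$ this means, by (F), that
$Q'$ has an even number of pluses, that is, $\type(\nu)=1$.
\end{proof}

\end{document}
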